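# The range of the freeness theorems for iterative and iteration $K$-semialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a necessary and sufficient condition on a commutative semiring $K$ for the rational series over $K$ to form the free partial iteration $K$-semialgebras. For finite $K$, the condition amounts to the exclusion of three semirings of order three. For every locally finite $K$, the group identities become complete after adding one identity for each idempotent of $K$. We also show that rational series can form the free iterative $K$-semialgebras when $K$ is not proper.

## 1 Introduction

The identities of regular languages have two classical descriptions. Salomaa [14] derived them from the uniqueness of solutions of linear fixed point equations, and Krob [11] derived them from the identities that Conway [4] had attached to the finite groups. Bloom and Ésik [2] carried Krob's theorem over to rational series with coefficients in $\mathbb N$ and $\mathbb N_\infty$.

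Ésik and Kuich [7] considered both descriptions over a commutative semiring $K$. They proved that $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free iterative $K$-semialgebra when $K$ is proper (Theorem 7.1 of [7]). They also proved that it is the free partial iteration $K$-semialgebra when $K$ is strongly proper and atomistic (Theorem 8.5 of [7]), with an analogue for a total star operation (Theorem 9.5 of [7]). Proper semirings are studied in [1, 10, 12, 16]. For various ordered or finite semirings, axiomatizations using fixed point induction appear in [8, 9, 15].

Call $K$ *group-complete* if $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free partial iteration $K$-semialgebra for every finite $\Sigma$. Our first aim is to determine the exact range of Theorems 8.5 and 9.5 of [7]. In Section 4 we construct the free algebras for every commutative $K$. It follows that $K$ is group-complete iff equivalent automata can always be connected by simulations that lift to a polynomial semiring $\mathbb N[T]$.

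In Section 5 we extend Krob's theorem to all locally finite commutative semirings, with no further hypothesis. The only additional axioms are the identities $(fa)^+=fa^+$ for the idempotents $f\in K$. In Section 6 we classify the finite group-complete semirings: they are those having no partial morphism of a certain kind onto one of three semirings of order three. This also corrects a claim in [7] about the quotients $\mathbb N_k$ of $\mathbb N$. In Section 7 we extend Theorem 7.1 of [7] to a family of semifields that are not proper. Thus

$$\text{strongly proper and atomistic}\ \Rightarrow\ \text{group-complete}\ \Rightarrow\ \text{proper}\ \Rightarrow\ K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle\text{ is free iterative},$$

and none of these implications can be reversed. For infinite $K$, our criterion for group-completeness is stated in terms of automata. We do not obtain an exact criterion in the iterative case.

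## 2 Semialgebras and automata

We use the terminology of [7]. Throughout, $K$ is a commutative semiring and $\Sigma$ is a finite alphabet. Unit elements and unit matrices are denoted $1$. An *idempotent* of $K$ is an element $f$ with $f^2=f$. In a commutative monoid, $x\le y$ means that $x+z=y$ for some $z$, and $x<y$ means that $x\le y$ but not $y\le x$. If addition is idempotent, then $x\le y$ iff $x+y=y$, so that $\le$ is a partial order.

A *partial iteration $K$-semialgebra* is a $K$-semialgebra $A$ with a $K$-ideal $I$ and an operation $^*:I\to A$ satisfying the group identities on $I$ and
$$(a+b)^*=(a^*b)^*a^*\quad(a,b\in I),\qquad (ab)^*=1+a(ba)^*b\quad(a\in I\text{ or }b\in I).\tag{1}$$
We put $a^+=aa^*$. If $K$ is an iteration semiring, an *iteration $K$-semialgebra* is such an algebra with $I=A$ and $(k1)^*=k^*1$ for all $k\in K$.

A $K$-semialgebra with a $K$-ideal $I$ is *iterative* if $x=ax+b$ has a unique solution whenever $a\in I$. It is then a partial iteration $K$-semialgebra, and its matrix algebras are iterative. The star of a matrix over $I$ is given by
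$$\begin{pmatrix}U&V\\W&Y\end{pmatrix}^*=\begin{pmatrix}G&GVY^*\\G'WU^*&G'\end{pmatrix},\qquad G=(U+VY^*W)^*,\quad G'=(Y+WU^*V)^*.\tag{2}$$
See [3, 7] for these facts.

**Theorem 2.1** (Bloom and Ésik [2]) *For every set $\Gamma$, $\mathbb N^{\rm rat}\langle\!\langle\Gamma^*\rangle\!\rangle$ is the free partial iteration semiring on $\Gamma$.*

So an $\mathbb N$-rational series may be evaluated at elements of $I$, and equalities between such series survive evaluation. In particular, (1) and the identities
$$(a+b)^*=a^*+a^*b(a+b)^*=a^*+(a+b)^*ba^*,\tag{3}$$
$$a^*=(1+a+\dots+a^{n-1})(a^n)^*\tag{4}$$
hold for elements of $I$ and for square matrices over $I$.

An *iteration hemiring* [5] is a semiring without a required unit, with a plus operation satisfying the plus forms of (1) and of the group identities. The proper $\mathbb N$-rational series form one, and hence so does each of their quotients.

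**Theorem 2.2** (Droste, Ésik and Kuich [5, Part 1]) *Let $H$ be an iteration hemiring and a $K$-semimodule with $k(ab)=(ka)b=a(kb)$. Then $K\oplus H$, with*
$$(k+a)(l+b)=kl+(kb+la+ab),\qquad a^*=1+a^+,$$
*is a partial iteration $K$-semialgebra with ideal $H$. If $K$ is an iteration semiring, then $(k+a)^*=(k^*a)^*k^*$ makes it an iteration $K$-semialgebra.*

The result is stated in [5] for two-sided actions with $(ka)^+k=k(ak)^+$ and $(ak)^+a=a(ka)^+$. In our setting these conditions follow from $b^+=b+bb^+=b+b^+b$.

An *automaton* is a triple $\mathcal A=(\alpha,M,\beta)$ with $\alpha\in K^{1\times n}$, $M\in(K\Sigma)^{n\times n}$ and $\beta\in K^{n\times1}$. Given $h:\Sigma\to I$, its *behavior* in $A$ is $|\mathcal Ah|=\alpha(Mh)^*\beta$. We often suppress $h$. Automata are *equivalent* if their behaviors in $K\langle\!\langle\Sigma^*\rangle\!\rangle$ agree. A *simulation* from $\mathcal A$ to $\mathcal B=(\gamma,N,\delta)$ is a matrix $X$ over $K$ with
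$$\alpha X=\gamma,\qquad MX=XN,\qquad\beta=X\delta.$$
The semiring $K$ is *proper* if equivalent automata are always connected by a finite chain of simulations, taken in either direction. We use that $\mathbb N$ [1], $\mathbb R_+$ [16] and all finite semirings [10] are proper.

## 3 Formal simulations

In this section we single out the simulations whose soundness follows from the group identities. Let $\mathbb N[T]$ denote the semiring of polynomials in a finite set $T$ of commuting variables.

**Definition 3.1** *A simulation over $K$ is* formal *if, together with its two automata, it is the image of a simulation over some $\mathbb N[T]$ under a semiring morphism $\mathbb N[T]\to K$. We write $\mathcal A\equiv\mathcal B$ if $\mathcal A$ and $\mathcal B$ are connected by a finite chain of formal simulations. We call $K$* formally proper *if, over every finite alphabet, equivalent automata $\mathcal A,\mathcal B$ satisfy $\mathcal A\equiv\mathcal B$.*

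The following construction adapts the decomposition of conjugacies due to Béal, Lombardy and Sakarovitch [1].

We view an automaton over $\mathbb N[T]$ as a graph. Write every coefficient as a sum of monomials, with repetitions. Each resulting term of $\alpha$, $M$ or $\beta$ is an initial arrow, an edge or a final arrow, whose weight $w(\cdot)$ is that monomial. An accepting path includes an initial and a final arrow.

Let $X$ be a simulation $\mathcal A\to\mathcal B$ over $\mathbb N[T]$, and let $Z$ be the set of terms of $X$. A term $z$ has a row $s(z)$, a column $t(z)$ and a monomial $d_z$. The terms of $MX$ correspond to pairs $(p,z')$, where $p$ is an edge of $\mathcal A$ ending in $s(z')$. Those of $XN$ correspond to pairs $(z,q)$, where $q$ is an edge of $\mathcal B$ starting in $t(z)$. Match equal terms bijectively in each entry of $MX=XN$. For each match, draw an edge $z\to z'$ with *projections* $p$ and $q$. Then $p$ and $q$ carry the same letter, and
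$$w(p)\,d_{z'}=d_z\,w(q).\tag{5}$$
In the same way, matchings for $\alpha X=\gamma$ and $\beta=X\delta$ give initial and final arrows, each with two projections. Call the resulting graph $\mathcal Z$.

**Lemma 3.2** *Both projections of $\mathcal Z$ are bijections on accepting paths. The two projections of an accepting path, or of a closed path, have equal weights.*

*Proof.* The final arrows of $\mathcal Z$ correspond bijectively to those of $\mathcal A$. The edges and initial arrows entering $z$ correspond bijectively to those entering $s(z)$. So an accepting path of $\mathcal A$ lifts uniquely, working backwards. Dually, an accepting path of $\mathcal B$ lifts uniquely, working forwards. The claim on weights follows by multiplying the equations (5), and those for the arrows, along the path and cancelling monomials. □

**Proposition 3.3** *If $\mathcal A\equiv\mathcal B$, then $|\mathcal Ah|=|\mathcal Bh|$ for every partial iteration $K$-semialgebra $(A,I,{}^*)$ and every $h:\Sigma\to I$.*

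*Proof.* We may assume that $K=\mathbb N[T]$ and that $X$ is a simulation $\mathcal A\to\mathcal B$. It suffices to show that $M^*X=XN^*$ in $A$.

Let $M'$ and $N'$ be the transition matrices of $\mathcal Z$, weighted by the first and the second projection. Write $X=CDC'$, where $D=\operatorname{diag}(d_z)$ and $C,C'$ are the $0$-$1$ matrices recording $s$ and $t$. The equation $MC=CM'$ holds even when the edges of $\mathcal A$ are regarded as distinct letters. Hence $M^*C=CM'^*$ in $A$, by Theorem 2.1. Similarly, $N'^*C'=C'N^*$.

By (5), $M'D=DN'$. We show by induction on the total degree of the diagonal monomial matrix $D$ that this implies $M'^*D=DN'^*$. The case $D=1$ is trivial. Otherwise choose a variable $\tau$ dividing some $d_z$, and list first the indices $z$ with $\tau\mid d_z$. Write $D=D_1D_2$, where $D_1=\operatorname{diag}(\tau1,1)$. The upper right block of $M'$ is divisible by $\tau$, so we may write
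$$M'=\begin{pmatrix}U&\tau V\\W&Y\end{pmatrix},\qquad M''=\begin{pmatrix}U&V\\\tau W&Y\end{pmatrix}.$$
Then $M'D_1=D_1M''$, and cancellation in $\mathbb N[T]$ gives $M''D_2=D_2N'$. By (2), $M'^*D_1=D_1M''^*$ in $A$. The induction hypothesis for $D_2$ completes the proof. □

## 4 Free partial iteration semialgebras

In this section $K$ is an arbitrary commutative semiring. The use of automata modulo simulations as a universal object has a coalgebraic counterpart in [12].

Let $\mathcal A+\mathcal B$ be the disjoint union of two automata, and define
$$k\mathcal A=(k\alpha,M,\beta),\qquad \mathcal A^+=(\alpha,M+M\beta\alpha,\beta),\qquad
\mathcal A\mathcal B=\left((\alpha,0),\begin{pmatrix}M&M\beta\gamma\\0&N\end{pmatrix},\begin{pmatrix}0\\\delta\end{pmatrix}\right).$$
On automata with $\alpha\beta=0$, these constructions realize the corresponding operations on behaviors, by (1) and (2).

Over any commutative semiring, a simulation $X$ out of $\mathcal A$ is also a simulation between the scalar multiples and between the plus automata. Simulations $X,Y$ out of $\mathcal A,\mathcal B$ give the simulation $\operatorname{diag}(X,Y)$ between the sums and between the products. Applying this over $\mathbb N[T]$ shows that $\equiv$ is a congruence. Let $H$ be the algebra of classes $[\mathcal A]$ of automata over $\Sigma$ with $\alpha\beta=0$. Its zero is the class of $(0,0,0)$.

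Each simulation displayed below is formal, because it remains a simulation when all the scalars involved are replaced by independent variables. Put $\langle k\rangle=(k,0,1)$ and
$$\mathcal A^\circ=\left((1,0,0),\begin{pmatrix}0&\alpha M&\alpha M\beta\\0&M&M\beta\\0&0&0\end{pmatrix},\begin{pmatrix}0\\0\\1\end{pmatrix}\right).$$
Then
$$\mathcal A\equiv\langle\alpha\beta\rangle+\mathcal A^\circ.\tag{6}$$
Indeed, both sides have a simulation to
$$\left((\alpha,\alpha\beta),\begin{pmatrix}M&M\beta\\0&0\end{pmatrix},\begin{pmatrix}0\\1\end{pmatrix}\right).$$
The first is $(1\ \ \beta)$, and the second has block rows $(0,1),(\alpha,0),(1,0),(0,1)$. A summand with zero initial vector can be dropped, using the simulation $(0\ \ 1)$. So $\mathcal A\equiv\mathcal A^\circ$ when $\alpha\beta=0$.

**Lemma 4.1** *$H$ satisfies the hypotheses of Theorem 2.2.*

*Proof.* Let $\Gamma=K\times\Sigma$. For a proper $\mathbb N$-rational series $s$ over $\Gamma$, take an $\mathbb N$-automaton for $s$, replace each letter $(k,\sigma)$ by $k\sigma$, and let $s\rho$ be the class of the result. This is well-defined, since $\mathbb N$ is proper and the replacement turns simulations over $\mathbb N$ into formal simulations. The map $\rho$ preserves zero, sum, product and plus. Every $[\mathcal A^\circ]$ is in its image, so it is surjective. Hence $H$ is an iteration hemiring.

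The laws $1a=a$, $k0=0$, $(kl)a=k(la)$, $k(a+b)=ka+kb$ and $k(ab)=(ka)b$ already hold for automata. The remaining laws are witnessed by the simulations
$$\binom11:k\mathcal A+l\mathcal A\to(k+l)\mathcal A,\qquad 0:(0,0,0)\to0\mathcal A,\qquad\operatorname{diag}(k1,1):\mathcal A(k\mathcal B)\to k(\mathcal A\mathcal B).\quad□$$

Let $F_\Sigma=K\oplus H$, and identify $\sigma\in\Sigma$ with $(1,\sigma)\rho$.

**Theorem 4.2** *For every commutative semiring $K$, $F_\Sigma$ is the free partial iteration $K$-semialgebra on $\Sigma$. Two automata have the same behavior in $F_\Sigma$ iff they are related by $\equiv$. If $K$ is an iteration semiring, then $F_\Sigma$ is also the free iteration $K$-semialgebra on $\Sigma$.*

*Proof.* The simulation $\operatorname{diag}(k,1)$ between two-state automata shows that $(k,\sigma)\rho=k\sigma$. Thus $n+s\mapsto n+s\rho$ is a star-preserving morphism $\mathbb N^{\rm rat}\langle\!\langle\Gamma^*\rangle\!\rangle\to F_\Sigma$ taking $(k,\sigma)$ to $k\sigma$. It follows that the behavior of $\mathcal A^\circ$ in $F_\Sigma$ is $[\mathcal A^\circ]$. By (6) and Proposition 3.3, the behavior of $\mathcal A$ is $\alpha\beta+[\mathcal A^\circ]$. The second claim now follows from (6) and Proposition 3.3. Also, $\Sigma$ generates $F_\Sigma$.

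Given $(A,I,{}^*)$ and $h:\Sigma\to I$, put $(k+[\mathcal A])h^\sharp=k1+|\mathcal Ah|$. This is well-defined by Proposition 3.3. It is a morphism because the automata constructions realize the operations. If $A$ is an iteration $K$-semialgebra, then $h^\sharp$ preserves the total star as well, since $(k1+a)^*=(k^*a)^*k^*$ holds in both algebras. □

**Theorem 4.3** *A commutative semiring $K$ is group-complete iff it is formally proper. If $K$ is an iteration semiring, these conditions hold iff $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free iteration $K$-semialgebra for every finite $\Sigma$.*

*Proof.* In either class, $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is free on $\Sigma$ iff the canonical surjection from $F_\Sigma$ is injective. By Theorem 4.2, this happens iff equivalent automata over $\Sigma$ are related by $\equiv$. □

**Corollary 4.4** *Every group-complete semiring is proper.*

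## 5 Locally finite semirings

In this section $K$ is *locally finite*, that is, its finitely generated subsemirings are finite. For an idempotent $f\in K$, consider the identity
$$(fa)^+=fa^+,\qquad a\in I.\tag{$E_f$}$$
It holds for proper series. The case $f=\infty$ is used in [2] and in Sections 10 and 11 of [7]. We will prove:

**Theorem 5.1** *Let $K$ be a locally finite commutative semiring. Then $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is freely generated by $\Sigma$ in the class of partial iteration $K$-semialgebras satisfying $(E_f)$ for all idempotents $f\in K$.*

If $(E_f)$ holds, then for $a,b\in I$,
$$fa=fb\ \Longrightarrow\ fa^*=fb^*.\tag{7}$$
So the semiring congruence $fa=fb$ is compatible with star. By (2), both (7) and $(E_f)$ extend to matrices.

Choose $\nu\ge1$ with $\nu1=2\nu1$ in $K$, and put $\omega=\nu1$. Then $\omega+\omega=\omega=\omega^2$.

**Lemma 5.2** *Let $A$ satisfy $(E_\omega)$, and let $s_i,t_j$ be $\mathbb N$-rational series. If $\sum_ik_is_i=\sum_jl_jt_j$ in $K\langle\!\langle\Sigma^*\rangle\!\rangle$, then the same equality holds in $A$ under every $h:\Sigma\to I$.*

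*Proof.* Write $\chi_L$ for the characteristic series of $L$. A *step function* is a finite $\mathbb N$-linear combination of series $\chi_L$ with $L$ regular. We first recall a form of Eilenberg's division theorem [6]: for $m\ge1$, every $\mathbb N$-rational $s$ can be written as
$$s=b+mt,\quad b\text{ a step function},\quad t\ \mathbb N\text{-rational},\quad (b,w)\ge m\text{ for }w\in\operatorname{supp}(t).\tag{8}$$
To see this, write each natural number as $n=r(n)+mq(n)$, where $r(n)=n$ for $n<m$ and $m\le r(n)<2m$ otherwise. Take an automaton $(\alpha,\sum_\sigma M_\sigma\sigma,\beta)$ for $s$, and let $v_w=\alpha M_w$, where $M_w$ is the product of the matrices of the letters of $w$. Applying $r$ and $q$ entrywise gives
$$r(v_{w\sigma})=r(r(v_w)M_\sigma),\qquad q(v_{w\sigma})=q(r(v_w)M_\sigma)+q(v_w)M_\sigma.$$
So $r(v_w)$ is computed by a deterministic finite automaton, and $q(v_w)$ by an $\mathbb N$-automaton extending it. Take $(b,w)=r(v_w)\beta$ and $(t,w)=q(v_w)\beta$.

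Next we show that $\omega s=\omega\chi_L$ in $A$, where $L=\operatorname{supp}(s)$. By (8) with $m=1$, $s-\chi_L$ is $\mathbb N$-rational, so $\omega\chi_L\le\omega s$ in $A$.

For the converse, choose a large integer $c$. Add to the automaton a nonfinal sink, with weights such that $\alpha$ and all rows of the $M_\sigma$ have sum $c$. Replace each final weight $\beta_j$ by $c-\beta_j$. The new automaton computes $w\mapsto c^{|w|+2}-(s,w)$. Restricting it to $L$, we get $s+s'=c^2\chi_L(c\Sigma)$ with $s'$ rational over $\mathbb N$. Here $\chi_L(c\Sigma)$ results from substituting $c\sigma$ for each $\sigma$. Since $\omega c=\omega$, (7) gives $\omega s\le\omega\chi_L$ in $A$. Addition is idempotent in $\omega A$, so equality follows.

Now apply (8) with $m=\nu$, and write $b=b'+\nu\chi_{\operatorname{supp}(t)}$. In $A$ we have
$$s=b'+\omega\chi_{\operatorname{supp}(t)}+\omega t=b'+\omega\chi_{\operatorname{supp}(t)}=b.$$
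The same holds in $K\langle\!\langle\Sigma^*\rangle\!\rangle$. So we may assume that all $s_i,t_j$ are step functions. Take a finite partition of $\Sigma^*$ into nonempty regular languages $L$ on which they are all constant. By Theorem 2.1, both sides then reduce in $A$ to the same $K$-linear combination of the $\chi_L$. □

**Lemma 5.3** *For all $k_1,\dots,k_n\in K$ and every $\mathbb N$-rational series $s(x_1,\dots,x_n)$, there are $l_j\in K$ and $\mathbb N$-rational series $t_j$ such that*
$$s(k_1x_1,\dots,k_nx_n)=\sum_jl_j\,t_j(x_1,\dots,x_n)$$
*holds in every partial iteration $K$-semialgebra satisfying all $(E_f)$.*

*Proof.* We may treat one variable $x$ and one scalar $k$ at a time. Choose $m\ge1$ such that $f=k^m$ is idempotent. Let $xU+V$ be the transition matrix of an $\mathbb N$-automaton for $s$, where $V$ does not involve $x$. Put $P=V^*xU$. By (1), (4) and $(E_f)$,
$$(kxU+V)^*=(kP)^*V^*=\sum_{j<m}k^jP^j\bigl(1+f(P^m)^+\bigr)V^*.$$
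The entries of $P^jV^*$ and $P^j(P^m)^+V^*$ are $\mathbb N$-rational. □

*Proof of Theorem 5.1.* The $K$-linear combinations of $\mathbb N$-rational series form a subsemialgebra $R$ of $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ containing $\Sigma$. If $r=\sum_ik_is_i$ is proper, we may delete the constant terms of the $s_i$. Lemma 5.3, applied to $(x_1+\dots+x_n)^*$, then gives
$$r^*=\sum_jl_jt_j(s_1,\dots,s_n).\tag{9}$$
Hence $R=K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$.

Given $A$ in the class and $h:\Sigma\to I$, let $(\sum k_is_i)h^\sharp$ be the value of $\sum k_is_i$ in $A$. This is well-defined by Lemma 5.2. It is a $K$-semialgebra morphism taking proper series into $I$. It preserves star because (9) also holds in $A$. Uniqueness is clear. □

**Corollary 5.4** *Let $K$ be a locally finite commutative iteration semiring that itself satisfies all $(E_f)$. Then $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is freely generated by $\Sigma$ in the variety of iteration $K$-semialgebras satisfying all $(E_f)$.*

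*Proof.* The formula $(k+r)^*=(k^*r)^*k^*$ extends (7), and hence $(E_f)$, from scalars and proper series to all series. The same formula shows that the morphism of Theorem 5.1 preserves the total star. □

## 6 Places

In this section we determine when the identities $(E_f)$ are redundant. Let $L_1,L_2,L_3$ be the semirings on $\{0,1,c\}$ with $c^2=c+c=c$ and the following sums.

| | $1+1$ | $1+c$ | greatest element $\top$ |
|---|---|---|---|
| $L_1$ | $1$ | $1$ | $1$ |
| $L_2$ | $1$ | $c$ | $c$ |
| $L_3$ | $c$ | $c$ | $c$ |

These are all the zerosum-free semirings on $\{0,1,c\}$ with $c^2=c$ in which $\le$ is antisymmetric. Indeed, $c+c=c(1+1)=c$, and the remaining choice of sums gives $1\le c\le1$.

**Definition 6.1** *A* place *of $K$ is a surjection $\varphi:D\to L_i$, for some $i$, such that:*

1. *$D\subseteq K$ contains $0$ and $1$ and is closed under products and summands;*
2. *$\varphi$ preserves $0$, $1$, products, and those sums that lie in $D$;*
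3. *if $x,xy\in D$ and $\varphi(x)\ne0$, then $y\in D$.*

Every surjective morphism $K\to L_i$ is a place. The main result of this section is:

**Theorem 6.2** *A finite commutative semiring is group-complete iff it has no place.*

### 6.1 An invariant

Let $\varphi:D\to L_i$ be a place of any commutative semiring $K$. Consider automata over one letter whose behaviors have all coefficients in $D$, and identify $M$ with its coefficient matrix. Call a state $q$ *active* if $\varphi((\alpha M^j)_q(M^l\beta)_q)\ne0$ for some $j,l$. By conditions 1 and 3, $(M^n)_{qq}\in D$ for every active $q$. Call the automaton *full* if $\varphi((M^n)_{qq})=\top$ for some active $q$ and some $n\ge1$.

**Lemma 6.3** *Fullness is invariant under $\equiv$.*

*Proof.* Lift a formal simulation $\mathcal A\to\mathcal B$ to $\mathbb N[T]$ and form $\mathcal Z$. The *value* of a path is obtained by mapping its weight to $K$ and applying $\varphi$. A state is active iff it lies on an accepting path of nonzero value. By the addition tables, fullness means that some active state has

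- (a) a nonempty closed path of value $\top$, or
- (b) when $i=3$, two distinct closed paths of equal length and nonzero values.

By Lemma 3.2, these conditions make sense in $\mathcal Z$ and do not depend on the projection. It suffices to show that $\mathcal Z$ is full iff $\mathcal A$ is. The argument uses only Lemma 3.2, so it applies to $\mathcal B$ too.

Both conditions pass from $\mathcal Z$ to $\mathcal A$. For (b), note that distinct closed paths at an active vertex have distinct projections, by injectivity on accepting paths.

Conversely, fix an accepting path of $\mathcal A$ of nonzero value through a state $q$ witnessing (a) or (b). In case (a), insert $|Z|$ copies of the closed path at $q$ and lift the result. The lift repeats a vertex at two boundaries of these copies. This gives a closed path of value $\top$ at an active vertex.

In case (b), insert all $2^n$ products of $n$ copies of the two closed paths, and lift. Form a finite graph whose edges are the lifts of the two closed paths that occur in this way, for any $n$. Its vertices are active, and it has at least $2^n$ paths of length $n$. A finite graph with exponentially many paths has a vertex with two distinct closed paths of equal length, cf. [17]. This gives (b) in $\mathcal Z$. □

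**Proposition 6.4** *If $K$ has a place with $\varphi(e)=c$ for an idempotent $e$, then $K$ is not group-complete.*

*Proof.* The automata $(e,\sigma,1)$ and $(e,e\sigma,1)$ are equivalent. The first is full iff $\top=1$, and the second iff $\top=c$. Apply Lemma 6.3 and Theorem 4.3. □

In a finite semiring, every element has an idempotent power. So Proposition 6.4 proves one half of Theorem 6.2.

### 6.2 Semirings without places

Let $K$ be finite and without places. Choose $\nu\ge1$ with $\nu1=2\nu1$ and $m^\nu=m^{2\nu}$ for all $m\in K$, and put $\omega=\nu1$.

Call $k\in K$ *tame* if, whenever $km=k$, the identity $k(ma)^*=ka^*$ holds in all partial iteration $K$-semialgebras. A tame idempotent $f$ satisfies $(E_f)$. By Theorem 5.1, it therefore suffices to show that every element is tame. By (4),
$$km=k\ \Longrightarrow\ k(ma)^*=k(1+a+\dots+a^{\nu-1})(m^\nu a^\nu)^*.\tag{10}$$

**Lemma 6.5** *Every element of $\omega K$ is tame.*

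*Proof.* Suppose that $k$ is minimal among the elements of $\omega K$ that are not tame. Put
$$D=\{m:km\le k\},\qquad S=\{m:km=k\},\qquad J=D\setminus S.$$
Then $D$ is a subsemiring closed under summands, $SS\subseteq S$, $S+D\subseteq S$ and $JD\subseteq J$. For $h\in J$, the element $kh$ is tame by minimality. Moreover $J+J\subseteq J$, since $k=kh+kh'$ with $h,h'\in J$ would make $k$ tame.

Let $m\in S$ and $h\in J$. Multiplication by $m$, $m+h$ or $2$ fixes the tame element $kh$. Using (3),
$$kh(ma)^*a((m+h)a)^*=kh\,a^*aa^*\le kh(2a)^*=kh(ma)^*\le k(ma)^*.$$
Addition is idempotent in $\omega A$, so another use of (3) gives
$$k((m+h)a)^*=k(ma)^*.\tag{11}$$

Define an equivalence $\theta$ on $D$ as follows. One class is $J$. For $m,n\in S$, let $m\mathrel\theta n$ iff $k(ma)^*=k(na)^*$ holds identically. Substituting $la$ for $a$ shows that $\theta$ is compatible with products. It is compatible with sums by (11) and the identity
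$$((l+m)a)^*=(la)^*(m\,a(la)^*)^*.$$

The quotient $L=D/\theta$ is zerosum-free and has no zero divisors. Its preorder $\le$ is antisymmetric, since $m\le n$ implies $(ma)^*\le(na)^*$ by (3). By (10), $m\mathrel\theta m^2$. So the nonzero elements of $L$ form a finite semilattice under multiplication. This semilattice has at least two elements, because $k$ is not tame.

Let $c$ be its least element and let $u$ cover $c$. Then $x\mapsto ux$ maps $L$ onto the semiring $uL=\{0,u,c\}$ with unit $u$, which is one of the $L_i$. The composite $D\to uL$ is a place. Indeed, its nonzero values are taken exactly on $S$, and if $x\in S$ and $xy\in D$, then $ky=kxy\le k$. This is a contradiction. □

*Proof of Theorem 6.2, completed.* By Lemma 6.5, $(E_\omega)$ holds in all partial iteration $K$-semialgebras, so Lemma 5.2 applies to all of them. We also use that
$$x+y\le x\ \Longrightarrow\ x+\omega y=x.\tag{12}$$
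Indeed, $x+y+z=x$ gives $x+\omega y+\omega z=x$, and adding $\omega y$ does not change the left side.

Suppose that $k$ is minimal among the elements of $K$ that are not tame. By (10), there is an idempotent $e$ with $ke=k$ for which the identity $k(ea)^*=ka^*$ fails.

*Case $k+k\le k$.* Put $x=ka^*$, $y=k(ea)^*$ and $r=k(ea)^+a^*$. Then
$$x+r=k(ea)^*a^*=y+r.$$
As $\omega k$ is tame, $\omega x=\omega y$ and $\omega r=\omega k\,a^*aa^*\le\omega k(2a)^*=\omega x$. By (12), $k+\omega k=k$, so $x+\omega x=x$ and $y+\omega y=y$. Therefore $x=x+\omega r=y+\omega r=y$, a contradiction.

*Case $k+k\not\le k$.* Put
$$D=\{m:km\le k\},\qquad J=\{h:k+kh\le k\}.$$
We claim that $h\in J$ iff $kh<k$. If $h\in J$, then $kh\le k$, and $k\le kh$ would give $k+k\le k$. Conversely, let $kh<k$ and $k=kh+d$. Multiplying by $e$, we may assume that $de=d$. If $d<k$, then $kh$ and $d$ are both tame and fixed by $e$, so $k(ea)^*=ka^*$. Hence $k\le d$, which gives $h\in J$.

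It follows that $D$ and $D\setminus J=\{m:k\le km\le k\}$ are closed under products. The set $J$ is closed under sums and summands, and $JD\subseteq J$. If $m+n\in D$, then $m$ or $n$ lies in $J$. If $x\in D\setminus J$ and $xy\in D$, then $ky\le kxy\le k$.

For $m,n\in D$, write $m\sim n$ if $m+h=n+h'$ for some $h,h'\in J$. This is a multiplicative congruence, and $J$ is one of its classes. Define $\varphi:D\to L_1$ to be $0$ on $J$, $1$ on the elements invertible modulo $\sim$, and $c$ elsewhere. By the preceding paragraph, $\varphi$ satisfies conditions 1–3 of Definition 6.1. It is therefore not surjective, so $\varphi(e)=1$. An invertible idempotent is the unit, so $e\sim1$.

Thus $m:=1+h=e+h'$ for some $h,h'\in J$. Adding $(\nu-1)h$ to both sides and using (12), we may assume that $km=k$. Then $k+kh=k=k+kh'$. The elements $kh$ and $kh'$ are tame and fixed by $m$ and $e$. With $b=ea$, (3) gives
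$$k(ma)^*=ka^*+kh\,a^*aa^*,\qquad k(ma)^*=kb^*+kh'\,b^*bb^*.$$
If $k+d=k$, then $k\sigma^*+d\,\sigma^*\sigma\sigma^*=k\sigma^*$ in $K\langle\!\langle\sigma^*\rangle\!\rangle$. By Lemma 5.2, the two right sides are $ka^*$ and $kb^*$. So $ka^*=k(ea)^*$, a contradiction. □

### 6.3 Examples

**Corollary 6.6** *A bounded distributive lattice is group-complete iff it is a Boolean algebra.*

*Proof.* A non-Boolean lattice has two distinct comparable prime ideals [13], and so maps onto $L_1$. Then Proposition 6.4 applies. If $f$ has a complement $f'$, then $fa^*=f(fa+f'a)^*=f(fa)^*$ by (3). So in a Boolean algebra all $(E_f)$ are redundant, and Theorem 5.1 applies. □

In particular, $L_1$ is proper and atomistic but not group-complete. By Theorem 8.5 of [7], it is not strongly proper. It is noted in [8] that no semiring separating properness from strong properness was then known.

**Example 6.7** Adjoin a new greatest element $1$ to the five-element modular nondistributive lattice. Let sum be join, let $1$ be the unit, and let all products of old elements be $0$. The only idempotents are $0$ and $1$, so this semiring is group-complete by Theorem 5.1. It is not atomistic: for distinct atoms $x,y,z$, the equation $x+y=x+z$ has no common refinement.

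**Remark 6.8** Let $\mathbb N_k$ be the quotient of $\mathbb N$ identifying all integers $\ge k-1$. It is asserted in [7] that Corollary 8.6 and Theorem 9.5 of that paper apply to $\mathbb N_k$ for all $k\ge2$. For $k\ge3$, however, $\mathbb N_k$ is not atomistic, since $(k-2)+1=(k-1)+(k-1)$ has no common refinement. The conclusions also fail, because $\mathbb N_k$ maps onto $L_3$. By Theorem 5.1 and Corollary 5.4, adding the single identity $(E_{k-1})$ repairs both statements.

**Example 6.9** Theorem 5.1 does not extend to all proper semirings. Let $K=\mathbb N+\mathbb N\phi\subseteq\mathbb R_+$, where $\phi^2=\phi+1$. Its only idempotents are $0$ and $1$.

It is proper, by the argument used for $\mathbb N$ in [1, 16]. Given two automata, the pairs of initial vectors yielding equal series form the intersection of some $\mathbb N^n$ with a subgroup. This monoid is finitely generated and closed under the transitions. Its generators are therefore the states of an automaton with a simulation to each of the two given equivalent automata.

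Map the positive integers to $1$ and the other nonzero elements to $c$. This is a morphism $K\to L_2$. The automata
$$(1,\phi\sigma,1)\qquad\text{and}\qquad\left((1,0),\begin{pmatrix}0&\sigma\\\sigma&\sigma\end{pmatrix},\begin{pmatrix}1\\\phi\end{pmatrix}\right)$$
are equivalent, but only the first is full. So $K$ is not group-complete.

## 7 Free iterative semialgebras

By Corollary 4.4, properness is necessary for the completeness of the group identities. In this section we show that it is not necessary for the completeness of the unique fixed point rule.

**Theorem 7.1** *Let $d\ge2$, and let $K=\{0\}\cup(0,\infty)^d$ with componentwise operations. Then $K$ is not proper, but $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free iterative $K$-semialgebra on every finite $\Sigma$.*

We identify $\mathbb R_+$ with the diagonal of $K$. The ring of differences of $K$ is $\mathbb R^d$, with coordinate idempotents $p_1,\dots,p_d\notin K$.

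**Lemma 7.2** *$K$ is not proper.*

*Proof.* Consider the following property of a one-letter automaton: some strongly connected component $C$ meets an accepting path, and $M_C$ has spectral radius at least $1$ in every coordinate. We show that it is invariant under a simulation $X:\mathcal A\to\mathcal B$.

Given $C$ in $\mathcal A$, let $J$ consist of the states $j$ of $\mathcal B$ that can reach a final state and satisfy $X_{ij}\ne0$ for some $i\in C$. Since $M^n\beta=XN^n\delta$, the set $J$ is nonempty. Since $\alpha M^nX=\gamma N^n$, its states are accessible.

Take a strongly connected component $J_0$ of the graph induced on $J$ that has no incoming edge from $J\setminus J_0$. Let $X_0\ne0$ be the $C\times J_0$ block of $X$. Then $MX=XN$ gives the real inequality $M_CX_0\le X_0N_{J_0}$ in each coordinate. Multiplying by a positive left Perron vector of $M_C$ and iterating shows that $N_{J_0}$ has spectral radius at least that of $M_C$. So the component of $\mathcal B$ containing $J_0$ has the property. The converse follows by transposition.

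Let $x=(1,\frac12,\dots,\frac12)$ and $y=(\frac12,1,\dots,1)$. Take all initial and final weights equal to $1$. The automata with matrices $\operatorname{diag}(1,\frac12)\sigma$ and $\operatorname{diag}(x,y)\sigma$ are equivalent, and only the first has the property. □

Write $x\preceq y$ if $x\le ny$ for some integer $n\ge1$, and $x\asymp y$ if $x\preceq y\preceq x$. All nonzero elements of $K$ are related by $\asymp$. We need a standard cancellation property.

**Lemma 7.3** *In an $\mathbb R_+$-semimodule, if $x+r=y+r$, $r\preceq x$ and $r\preceq y$, then $x=y$.*

*Proof.* By induction, $nx+r=ny+r$ for all $n$. Choose $n\geq1$ with $r\le nx$ and $r\le ny$. Then $2nx=nx+ny=2ny$, and we divide by $2n$. □

Fix an iterative $K$-semialgebra $A$ and an interpretation of $\Sigma$ in $I$. Write a transition matrix as $P=\sum_tk_tt$ with $k_t\ne0$, where each $t$ is a matrix unit times a letter. Call $\sum_tl_tt$, with the same index set, *parallel* to $P$ if all $l_t$ are nonzero elements of $K$. Parallel matrices are related by $\asymp$.

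Let $P_i$ be the parallel matrix whose real coefficients are the $i$th coordinates of the $k_t$. For $0<\lambda<1$, put
$$Q_i=\lambda P_i,\qquad R_i=(p_i+\lambda(1-p_i))P_i.$$

**Lemma 7.4** *Let $S$ be parallel to $P$, with real coefficients, and suppose that $2Q_i\le S\le\frac12P_i$ coefficientwise for all $i$. Put $W=\sum_iS^*R_i^*$. Then $P^*\asymp W$, and for some $Z\preceq W$,*
$$P^*+\sum_i(2-p_i)Q_i^*+Z=\sum_i(R_i^*+Q_i^*)+Z.\tag{13}$$

*Proof.* Let $\mathcal F$ be the $K$-semimodule of matrices $X\preceq W$ over $A$. It is closed under left multiplication by each $t$, because $t\preceq S$ and $SW\le W$. Its group of differences $G$ is thus an $\mathbb R^d$-module on which each $t$ acts linearly.

Suppose that $B=\sum b_tt$ and $C=\sum c_tt$ are parallel to $P$, and that $UB^*C^*\in\mathcal F$. We have
$$UB^*C^*=UC^*+UB^*BC^*=UB^*+UB^*CC^*.$$
So every $UB^*tC^*$ lies in $\mathcal F$, and in $G$,
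$$UC^*-UB^*=\sum_t(c_t-b_t)\,UB^*tC^*.\tag{14}$$

Put $U_i=S^*(P_i-S)$. By (3),
$$U_iQ_i^*\preceq S^*\cdot\tfrac12S\,(\tfrac12S)^*\le S^*.$$
Hence (14) applies with $B=Q_i$, $C=R_i$ and $U\in\{1,U_i\}$. The coefficients of $R_i-Q_i$ are multiples of $p_i$, so in $G$,
$$(1-p_i)UR_i^*=(1-p_i)UQ_i^*,\qquad U\in\{1,U_i\}.\tag{15}$$
Taking $B=S$, $C=R_i$ and $U=1$ in (14) gives $p_iR_i^*=p_iS^*+p_iU_iR_i^*$. Therefore the element $y=\sum_ip_iR_i^*$ of $G$ equals $S^*+\sum_ip_iU_iR_i^*$.

Choose $0<\varepsilon<1$ and a matrix $V$ with $2\varepsilon\sum_iU_iQ_i^*+V=\frac12S^*$. By (15), $y$ is the class of
$$Y=\tfrac12S^*+V+\sum_i\Bigl((p_i+\varepsilon(1-p_i))U_iR_i^*+\varepsilon(1+p_i)U_iQ_i^*\Bigr).$$
All the scalars here belong to $K$, so $Y\in\mathcal F$. Since $S^*R_i^*=S^*+S^*R_iR_i^*$, we have $W\preceq Y$. Since $S^*R_i^*=SS^*R_i^*+R_iR_i^*+1$, we also have $W\preceq PW+1\preceq PY+1$.

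As operators on $G$, $p_iP=p_iR_i$. Hence $Py+1=\sum_ip_i(R_iR_i^*+1)=y$. This means that $PY+1+Z'=Y+Z'$ for some $Z'\preceq W$. Lemma 7.3 gives $Y=PY+1$. As $A$ is iterative, $Y=P^*$, and so $P^*\asymp W$.

Finally, (15) gives $y=\sum_i(R_i^*-(1-p_i)Q_i^*)$ in $G$, which is (13). □

*Proof of Theorem 7.1, completed.* As in the proof of Theorem 7.1 of [7], it suffices to show that equivalent automata $(\alpha,P,\beta)$ and $(\gamma,P',\delta)$ have equal behaviors $u$ and $v$ in $A$. By (6), we may assume that their initial and final vectors have entries in $\{0,1\}$.

Their $i$th coordinates are equivalent automata over the proper semiring $\mathbb R_+$. For any simulation $MX=XN$ and any $k\in K$, uniqueness of solutions gives $(kM)^*X=X(kN)^*$ in $A$. Following a chain of simulations, we obtain
$$\alpha(kP_i)^*(lP_i)^*\beta=\gamma(kP_i')^*(lP_i')^*\delta\qquad(k,l\in K).\tag{16}$$

Choose $\eta>0$ and then $\lambda>0$ so small that $2\lambda P_i\le\eta P_j\le\frac12P_i$ coefficientwise for all $i,j$, and likewise for $P'$. Lemma 7.4 applies to each $S=\eta P_j$, and to their coefficientwise minimum $S_0$. Thus
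$$\sum_i(\eta P_i)^*R_i^*\preceq P^*\preceq\sum_iS_0^*R_i^*\le\sum_i(\eta P_i)^*R_i^*.$$
The same holds for $P'$, so $u\asymp v$ by (16).

Again by (16), the elements
$$r=\sum_i(2-p_i)\alpha Q_i^*\beta,\qquad s=\sum_i\alpha(R_i^*+Q_i^*)\beta$$
are the same for both automata. Also $r\preceq u$, since $Q_i^*\le S^*\preceq P^*$. By (13),
$$u+r+z=s+z,\qquad v+r+z'=s+z'$$
for some $z\preceq u$ and $z'\preceq v$. Hence $u+(r+z+z')=v+(r+z+z')$, and Lemma 7.3 gives $u=v$. □
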